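\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage[british]{babel}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{R}
\DeclareMathOperator{\Frob}{Frob}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_\mathrm{m}}
\newcommand{\Idele}{{\mathbf{A}^{*}}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title[The Hasse norm principle for abelian extensions]{The Hasse norm principle for abelian extensions -- a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
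We give a short proof of the theorem of Frei, Loughran and Newton which underlies their density results on the Hasse norm principle and weak approximation for abelian extensions of bounded discriminant. The proof uses class field theory and the Chebotarev density theorem, and needs no previous result on counting number fields.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The results}
This note concerns the corrigendum \cite{Corr} of Frei, Loughran and Newton to their paper \cite{HNP}.

Throughout, $k$ is a number field, $G$ is a non-trivial finite abelian group, written multiplicatively, and $Q$ is the least prime factor of $|G|$. A \emph{$G$-extension} of $k$ is a continuous surjective homomorphism $\varphi:\Gal(\bar k/k)\to G$. It cuts out a field $K_\varphi$, and $\Delta(\varphi)$ denotes the absolute norm of the discriminant of $K_\varphi/k$. We write $\varphi_v$ for the restriction of $\varphi$ to a decomposition group at a place $v$. If $v$ is finite, then $I_v$ is the inertia group, $\Frob_v$ is a Frobenius element and $q_v$ is the size of the residue field. A property holds for $0\%$ (resp.\ $100\%$) of $G$-extensions if the proportion having it among those with $\Delta(\varphi)\leq B$ tends to $0$ (resp.\ $1$) as $B\to\infty$.

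The purpose of \cite{Corr} is to establish the following two statements.

\begin{theorem}[{\cite[Theorem 1.1]{HNP}}]\label{thm:HNP}
If $G\cong\ZZ/n\ZZ\oplus(\ZZ/Q\ZZ)^r$ with $Q\mid n$ and $r\geq 0$, then the Hasse norm principle fails for $0\%$ of $G$-extensions of $k$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5(2)]{HNP}}]\label{thm:WA}
If $G$ has non-cyclic $Q$-Sylow subgroup, then weak approximation holds on $\Res^1_{K_\varphi/k}\Gm$ for $0\%$ of $G$-extensions $\varphi$ of $k$.
\end{theorem}

Both are derived there from one main theorem.

\begin{theorem}[{\cite[Theorem 4]{Corr}}]\label{thm:FLN}
Suppose that $G=M\times\langle e_1\rangle\times\dots\times\langle e_t\rangle$, where $Q\nmid|M|$, $t\geq 2$ and each $e_l$ has order $Q^{a_l}>1$. Fix indices $i\neq j$ and a finite set $S$ of places of $k$ which includes the archimedean ones. Then $0\%$ of $G$-extensions $\varphi$ of $k$ have the property that, for every $v\notin S$,
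\[
e_i^{Q^{a_i-1}}\in\varphi_v(I_v)\implies
\varphi_v(\Frob_vI_v)\subseteq\langle M,e_1,\dots,e_{j-1},e_j^Q,e_{j+1},\dots,e_t\rangle .
\]
\end{theorem}

Two approaches to these results are available over a general number field.
\begin{enumerate}
\item The proof in \cite{Corr} uses Poisson summation, bounds for Hecke $L$-functions and a refinement of Delange's Tauberian theorem. It has two cases, and in the harder one the main terms produced by M\"obius inversion must be shown to cancel.
\item Koymans and Rome \cite{KR2} gave a much shorter proof of Theorem~\ref{thm:HNP}. They fix the induced $G/G[Q]$-extension by dominated convergence, using Wright's asymptotic formula \cite{Wri89} and results of Shafarevich and of Kl\"uners and Wang. They then apply Wood's theorem \cite{Woo10} on the number of abelian extensions with prescribed local behaviour.
\end{enumerate}
For $k=\mathbb{Q}$, Koymans and Rome \cite{KR1} also refined Theorem~\ref{thm:WA} to an asymptotic formula. Tavernier \cite{Tav} has since combined harmonic analysis with their dominated convergence argument to prove general equidistribution theorems.

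\subsection{The simplification}
In both approaches the difficulty lies in an asymptotic formula for the number of extensions satisfying local conditions. We show that no such formula is needed. We prove the following more precise statement, by one argument for all $G$ and without Dirichlet series or character sums.

\begin{theorem}\label{thm:main}
Let $V\subseteq G$ be a subgroup of order $Q$, let $h\in G$, and let $S$ be a finite set of places of $k$ which includes the archimedean ones. Then for $100\%$ of $G$-extensions $\varphi$ of $k$ there is a place $v\notin S$ with
\begin{equation}\label{eq:goal}
\varphi_v(I_v)=V\quad\text{and}\quad\varphi_v(\Frob_vI_v)=hV.
\end{equation}
\end{theorem}

The idea is as follows. We view the $G$-extensions inside the set of all tuples of local characters, which is larger by only a bounded factor, and in which the components can be changed independently. An elementary upper bound shows that almost all tuples have inertia group $V$ somewhere in any given set of places $v$ with $q_v\equiv 1\bmod Q$ and of positive density. We use this twice: to find many candidates $v$ for \eqref{eq:goal}, and to find for each candidate a second ramified place $w$ which acts as a switch. Changing the component at $w$ moves the Frobenius at $v$, but affects neither the other candidates nor the discriminant. The switches are independent, so only an exponentially small proportion of their settings makes every candidate fail.

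This switching argument is what replaces Wood's theorem, and several of the surrounding ideas are borrowed. The reduction to a fixed $G/G[Q]$-extension and the choice of candidates by their Frobenius in that extension are due to Koymans and Rome. Theorem~\ref{thm:main} is implicit in their argument \cite[\S 3]{KR2}, so our contribution is the proof and not the statement. Bounding a number of fields by a number of tuples is a standard device (see e.g.\ \cite{KP}), and Lemma~\ref{lem:upper} follows the classical treatment of non-negative multiplicative functions \cite[Theorem 01]{HT}. Auxiliary ramified primes have long been used to adjust Frobenius elements when constructing fields, as in the Scholz--Reichardt method.

We first deduce the other three theorems from Theorem~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:FLN}}
Take $V=\langle e_i^{Q^{a_i-1}}\rangle$ and $h=e_j$. The implication in Theorem~\ref{thm:FLN} is false at any place satisfying \eqref{eq:goal}. \qed

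\subsection{Proof of Theorems~\ref{thm:HNP} and~\ref{thm:WA}}
Let $D(\varphi)\subseteq\wedge^2G$ be the subgroup generated by the images of $\wedge^2(\im\varphi_v)$ for all places $v$. By theorems of Tate and Voskresenski\u{\i} (see \cite[Theorems 6.1, 6.2 and Lemma 6.4]{HNP}), the Hasse norm principle holds for $K_\varphi/k$ if and only if $D(\varphi)=\wedge^2G$, and $\Res^1_{K_\varphi/k}\Gm$ satisfies weak approximation if and only if $D(\varphi)$ is trivial.

There are only finitely many pairs $(V,h)$. So by Theorem~\ref{thm:main}, for $100\%$ of $\varphi$ we have
\[
g\wedge h\in D(\varphi)\quad\text{for all }g\in G[Q],\ h\in G.
\]
In Theorem~\ref{thm:HNP} these elements generate $\wedge^2G$, because $G$ has a set of generators all but one of which lie in $G[Q]$. In Theorem~\ref{thm:WA}, write $G$ as in Theorem~\ref{thm:FLN} with $a_1\leq a_2$. Then $e_1\wedge e_2$ has order $Q^{a_1}$, so $e_1^{Q^{a_1-1}}\wedge e_2$ is a non-trivial element of $D(\varphi)$. \qed

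\section{Preliminaries}

Enlarging $S$ only strengthens Theorem~\ref{thm:main}. We therefore assume that $S$ contains the places dividing $|G|$ and that the ring of $S$-integers $\OO_S$ is a principal ideal domain. For each $v\notin S$ we fix a generator $\pi_v\in k^*$ of the corresponding prime ideal of $\OO_S$. Put $k_0=k(\mu_Q)$ and
\[
\alpha=|G|(1-1/Q),\qquad m=|G[Q]|-1,\qquad \nu=m/[k_0:k].
\]
Note that $\nu\geq 1$, as $[k_0:k]\leq Q-1$. Let $P$ be the set of $v\notin S$ with $q_v\equiv1\bmod Q$; these are the places outside $S$ which split completely in $k_0$. Implied constants may depend on $k$, $G$ and $S$.

\subsection{The Chebotarev density theorem}
We use this theorem in the following form \cite[\S 3.2]{Serre}. Let $F/k$ be a finite Galois extension, let $C\subseteq\Gal(F/k)$ be non-empty and stable under conjugation, and put $\lambda=|C|/[F:k]$. If $A$ is, up to finitely many exceptions, the set of finite places with Frobenius in $C$, then for $x\geq 2$
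\begin{equation}\label{eq:cheb}
\#\{v\in A: q_v\leq x\}=\lambda\frac{x}{\log x}+O_A\left(\frac{x}{(\log x)^2}\right).
\end{equation}
Partial summation gives
\begin{equation}\label{eq:mertens}
\sum_{v\in A,\ q_v\leq x}\frac1{q_v}=\lambda\log\log x+O_A(1),\qquad
\sum_{v\in A,\ q_v\leq x}\frac{\log q_v}{q_v}\ll_A\log x.
\end{equation}
We call a set of finite places \emph{large} if the sum of $1/q_v$ over it diverges. Thus every $A$ as above is large.

\begin{lemma}\label{lem:switch}
Let $T\subset P$ be finite and let $v\in T$. Then the set
\[
A_{T,v}=\{w\in P\smallsetminus T:\ \pi_v\notin\OO_w^{*Q},\ \ \pi_u\in\OO_w^{*Q}\text{ for all }u\in T\smallsetminus\{v\}\}
\]
is large.
\end{lemma}

\begin{proof}
The fields $F=k_0(\sqrt[Q]{\pi_u}:u\in T\smallsetminus\{v\})$ and $F'=F(\sqrt[Q]{\pi_v})$ are Galois over $k$. They are distinct, since $v$ ramifies in $F'$ but not in $F$. A place $w\notin S\cup T$ lies in $A_{T,v}$ exactly when it splits completely in $F$ but not in $F'$. Now apply \eqref{eq:mertens} to $F'/k$ with $C=\Gal(F'/F)\smallsetminus\{1\}$.
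\end{proof}

\subsection{Class field theory}
Let $U=\prod_{v\in S}k_v^*\times\prod_{v\notin S}\OO_v^*$, an open subgroup of the ideles $\Idele$. The continuous homomorphisms $U\to G$ form the group
\[
\XX=\prod_{v\in S}\Hom(k_v^*,G)\times\bigoplus_{v\notin S}\Hom(\OO_v^*,G),
\]
in which each local factor is finite. We call its elements $\chi=(\chi_v)_v$ \emph{tuples}. As $\OO_S$ is principal, we have $\Idele/k^*=U/\OO_S^*$. The Artin map therefore identifies the $G$-extensions of $k$ with the surjective $\chi\in\XX$ which are trivial on $\OO_S^*$. We normalise it so that uniformisers correspond to Frobenius elements.

For any tuple $\chi$ and any $v\notin S$, define
\begin{equation}\label{eq:sigma}
\sigma_v(\chi)=\prod_{w\neq v}\chi_w(\pi_v)^{-1}\in G.
\end{equation}
This makes sense because $\pi_v$ is a unit at every $w\notin S\cup\{v\}$. If $\chi$ corresponds to a $G$-extension $\varphi$, then the associated idele class character is trivial on the principal idele $\pi_v$, so its component at $v$ sends the uniformiser $\pi_v$ to $\sigma_v(\chi)$. Hence
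\begin{equation}\label{eq:local}
\varphi_v(I_v)=\im\chi_v,\qquad\varphi_v(\Frob_vI_v)=\sigma_v(\chi)\im\chi_v.
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{The counting function}
Let $v\notin S$. Every $\xi\in\Hom(\OO_v^*,G)$ factors through the multiplicative group of the residue field, which is cyclic of order $q_v-1$. So there are at most $|G|$ such $\xi$, all with cyclic image. The number with $|\im\xi|=Q$ is $m$ if $v\in P$, and $0$ otherwise. For $v\in P$, at least one has image $V$. Define
\[
H(\xi)=q_v^{(1-1/e)/(1-1/Q)},\qquad\text{where } e=|\im\xi|.
\]
Put $\delta=1/(Q^2-1)$. Since $Q$ is the least prime factor of $|G|$, there are three possibilities:
\[
H(\xi)=1\ \text{ if }e=1,\qquad H(\xi)=q_v\ \text{ if }e=Q,\qquad H(\xi)\geq q_v^{1+\delta}\ \text{ if }e>Q.
\]
The \emph{height} of a tuple is $H(\chi)=\prod_{v\notin S}H(\chi_v)$. A tame place with ramification index $e$ contributes $q_v^{|G|(1-1/e)}$ to the discriminant of a $G$-extension. So if $\chi$ corresponds to $\varphi$, then
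\begin{equation}\label{eq:disc}
\Delta(\varphi)=\Delta_S(\varphi)H(\chi)^\alpha,
\end{equation}
where $\Delta_S(\varphi)\geq1$ depends only on $(\chi_v)_{v\in S}$. For $\EE\subseteq\XX$ we write
\[
N(\EE;B)=\#\{\chi\in\EE:H(\chi)\leq B\},\qquad
d(\EE)=\limsup_{B\to\infty}\frac{N(\EE;B)}{B(\log B)^{\nu-1}}.
\]
The function $d$ is monotone and finitely subadditive. For a finite set $T\subset P$, let
\[
\MM_T=\{\chi\in\XX:\im\chi_v\neq V\text{ for all }v\in T\}.
\]

\begin{lemma}\label{lem:upper}\hfill
\begin{enumerate}
\item For $B\geq1$ we have $N(\XX;B)\ll B(\log 2B)^{\nu-1}$. In particular $d(\XX)<\infty$.
\item For any $\epsilon>0$, every large subset of $P$ contains a finite set $T$ with $d(\MM_T)<\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T\subset P$ be finite and let $B\geq 2$. The implied constants below are independent of $T$. Let $Z$ be the sum of $1/H(\chi)$ over all $\chi\in\MM_T$ with $H(\chi)\leq B$. We sum the inequality
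\[
\log B\leq\frac{B}{H(\chi)}+\sum_{v\notin S}\log H(\chi_v)
\]
over these $\chi$. The first term contributes $BZ$. In the second, the pair $(\chi,v)$ is determined by $v$, by $\xi=\chi_v$, and by the tuple $\chi'$ obtained by making the component at $v$ trivial. Here $\chi'\in\MM_T$ and $H(\chi')H(\xi)\leq B$. For $y\geq1$, \eqref{eq:cheb} gives
\[
\sum_{v\notin S}\ \sum_{\substack{\xi\in\Hom(\OO_v^*,G)\\ H(\xi)\leq y}}\log H(\xi)\leq|G|\cdot\#\{v\notin S:q_v\leq y\}\cdot\log y\ll y.
\]
Taking $y=B/H(\chi')$ and summing over $\chi'$, we see that the second term contributes $O(BZ)$. Thus $N(\MM_T;B)\ll BZ/\log B$.

In a tuple from $\MM_T$, the number of choices for $\chi_v$ with image of order $Q$ is at most $m_v$, where $m_v=m-1$ on $T$, $m_v=m$ on $P\smallsetminus T$ and $m_v=0$ outside $P$. By the inequality $1+x\leq \exp(x)$ and \eqref{eq:mertens},
\[
Z\ll\prod_{v\notin S,\ q_v\leq B}\left(1+\frac{m_v}{q_v}+\frac{|G|}{q_v^{1+\delta}}\right)
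\ll(\log B)^\nu\exp\Biggl(-\sum_{v\in T,\ q_v\leq B}\frac1{q_v}\Biggr).
\]
The case $T=\emptyset$ gives (1). In general we obtain $d(\MM_T)\ll\exp(-\sum_{v\in T}1/q_v)$, which gives (2).
\end{proof}

We also need to know that there are enough $G$-extensions.

\begin{lemma}\label{lem:lower}
For all sufficiently large $B$, the number of $G$-extensions $\varphi$ of $k$ with $\Delta(\varphi)\leq B^\alpha$ is $\gg B(\log B)^{\nu-1}$.
\end{lemma}

This is a weak form of Wright's theorem \cite[Theorem I.2]{Wri89}. For completeness we prove it directly in \S\ref{sec:lower}.

From now on, $\EE\subseteq\XX$ is the set of $G$-extensions for which no $v\notin S$ satisfies \eqref{eq:goal}. By \eqref{eq:disc} and Lemma~\ref{lem:lower}, Theorem~\ref{thm:main} will follow once we show that $d(\EE)=0$.

\subsection{Step 1: fixing the quotient}
Let $\XX_z$ be the set of tuples with $|\im\chi_v|>Q$ for some $v\notin S$ with $q_v>z$. Making such a component trivial divides the height by at least $q_v^{1+\delta}$. As $\nu\geq1$, Lemma~\ref{lem:upper}(1) yields
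\[
N(\XX_z;B)\leq|G|\sum_{q_v>z}N(\XX;Bq_v^{-1-\delta})\ll B(\log 2B)^{\nu-1}\sum_{q_v>z}q_v^{-1-\delta}.
\]
Hence $d(\XX_z)\to0$ as $z\to\infty$.

If a $G$-extension does not lie in $\XX_z$, then the induced surjection
\[
\eta:\Gal(\bar k/k)\to G/G[Q]
\]
is unramified at all $v\notin S$ with $q_v>z$. For given $z$, Hermite's theorem leaves only finitely many possibilities for $\eta$. It therefore suffices to fix $\eta$ and prove that $d(\EE_\eta)=0$, where $\EE_\eta$ consists of the elements of $\EE$ which induce $\eta$.

Let $A$ be the set of $v\in P$ at which $\eta$ is unramified and $\eta(\Frob_v)=hG[Q]$. The degrees $[K_\eta:k]$ and $[k_0:k]$ are coprime, since the first divides $|G|$ and the second is less than $Q$. So $\Gal(K_\eta k_0/k)\cong G/G[Q]\times\Gal(k_0/k)$, and $A$ is large by \eqref{eq:mertens}. By \eqref{eq:local} and the definition of $\EE$,
\begin{equation}\label{eq:bad}
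\chi\in\EE_\eta,\ \ v\in A,\ \ \im\chi_v=V\quad\implies\quad\sigma_v(\chi)\in hG[Q]\smallsetminus hV.
\end{equation}

\subsection{Step 2: switching}
Fix an integer $s\geq1$ and $\epsilon>0$. A large set remains large when finitely many places are removed. So Lemma~\ref{lem:upper}(2) provides disjoint finite sets $T_1,\dots,T_s\subset A$ with
\[
\sum_{i=1}^s d(\MM_{T_i})<\epsilon.
\]
Let $T$ be their union. By Lemmas~\ref{lem:switch} and~\ref{lem:upper}(2), we can then choose finite sets $W_v\subset A_{T,v}$, for $v\in T$, with
\[
\sum_{v\in T}d(\MM_{W_v})<\epsilon.
\]
By the definition of $A_{T,v}$, the sets $W_v$ are disjoint from each other and from $T$.

Call a tuple $\chi\in\XX$ \emph{typical} if every $T_i$ contains a place $v$ with $\im\chi_v=V$, and every $W_v$ contains a place $w$ with $|\im\chi_w|=Q$. Any other tuple lies in some $\MM_{T_i}$ or $\MM_{W_v}$, so the value of $d$ on the set of atypical tuples is less than $2\epsilon$.

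Fix an ordering of the places. For typical $\chi$, let $v_i$ be the first place of $T_i$ with $\im\chi_{v_i}=V$, and let $w_i$ be the first place of $W_{v_i}$ with $|\im\chi_{w_i}|=Q$. The \emph{box} of $\chi$ consists of the $m^s$ tuples obtained by replacing $\chi_{w_1},\dots,\chi_{w_s}$ by arbitrary homomorphisms with image of order $Q$. Such a replacement changes neither the components in $T$ nor any of the orders $|\im\chi_w|$. So all tuples in the box are typical, with the same height and the same places $v_i,w_i$. In particular, the boxes partition the set of typical tuples of height at most $B$. The members of a box need not be $G$-extensions, but this is harmless for an upper bound.

\begin{lemma}\label{lem:box}
Each box contains at most $(m-1)^s$ elements of $\EE_\eta$.
\end{lemma}

\begin{proof}
As $w_i\in A_{T,v_i}$, the element $\pi_{v_i}$ generates the group $\OO_{w_i}^*/\OO_{w_i}^{*Q}$, which has order $Q$. Hence the coordinates $g_i=\chi_{w_i}(\pi_{v_i})$ identify the box with $(G[Q]\smallsetminus\{1\})^s$. For $j\neq i$ we have $\pi_{v_i}\in\OO_{w_j}^{*Q}$, so $\chi_{w_j}(\pi_{v_i})=1$ throughout the box. Thus \eqref{eq:sigma} becomes
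\[
\sigma_{v_i}(\chi)=c_ig_i^{-1},
\]
where $c_i\in G$ is constant on the box.

We may assume that the box meets $\EE_\eta$. Then $c_i\in hG[Q]$ by \eqref{eq:bad}. The coset $c_ih^{-1}V$ therefore lies in $G[Q]$, and as it has $Q\geq2$ elements, it meets $G[Q]\smallsetminus\{1\}$. By \eqref{eq:bad} again, no element of $\EE_\eta$ in the box has $g_i$ in this coset. This leaves at most $m-1$ values for each $g_i$.
\end{proof}

Summing over the boxes of height at most $B$ and adding the atypical tuples, we obtain
\[
d(\EE_\eta)\leq(1-1/m)^s\,d(\XX)+2\epsilon.
\]
Since $d(\XX)$ is finite and $s$ and $\epsilon$ are arbitrary, $d(\EE_\eta)=0$. This proves Theorem~\ref{thm:main}. \qed

\subsection{Proof of Lemma~\ref{lem:lower}}\label{sec:lower}
Fix one $G$-extension $\varphi_0$, for instance inside a cyclotomic extension of $k$. The lemma does not involve $S$, so we may assume that $\varphi_0$ is unramified outside $S$ and that its decomposition groups at the places in $S$ generate $G$. Let $\chi_0$ be its tuple, and consider the subgroup
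\[
\YY=\bigoplus_{v\in P}\Hom(\OO_v^*,G[Q])\subseteq\XX.
\]
For $\psi\in\YY$ we have $H(\psi)=\prod_{\psi_v\neq1}q_v$, so $H(\psi\psi')\leq H(\psi)H(\psi')$ on $\YY$.

Let $z=B^c$ with $0<c\leq1/3$, and give weight $1/H(\psi)$ to each $\psi\in\YY$ supported on the places with $q_v\leq z$. By \eqref{eq:mertens}, the total weight and the weighted mean of $\log H(\psi)$ are respectively
\[
\prod_{v\in P,\ q_v\leq z}\left(1+\frac m{q_v}\right)\gg(\log z)^\nu
\quad\text{and}\quad
\sum_{v\in P,\ q_v\leq z}\frac{m\log q_v}{q_v+m}\ll\log z.
\]
Fix $c$ so small that the mean is at most $\frac14\log B$. Then at least half of the weight is carried by those $\psi$ with $H(\psi)\leq B^{1/2}$. For each of them, \eqref{eq:cheb} gives $\gg B/(H(\psi)\log B)$ ways to insert one further non-trivial component at a place $w\in P$ with $z<q_w\leq B/H(\psi)$. All the resulting tuples are distinct, so
\[
N(\YY;B)\gg B(\log B)^{\nu-1}.
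\]

The tuples in $\YY$ which are trivial on $\OO_S^*$ form a subgroup $\YY_0$ of finite index, because $\Hom(\OO_S^*,G)$ is finite. Multiplication by one of a fixed finite set of coset representatives moves any element of $\YY$ into $\YY_0$, and increases its height by at most a constant factor. Hence also $N(\YY_0;B)\gg B(\log B)^{\nu-1}$. Finally, for $\psi\in\YY_0$ the tuple $\chi_0\psi$ is trivial on $\OO_S^*$, and it is surjective because it agrees with $\chi_0$ at the places in $S$. So it is a $G$-extension, of discriminant $\Delta(\varphi_0)H(\psi)^\alpha$ by \eqref{eq:disc}. The lemma follows. \qed

\end{document}
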